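\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A short proof of pancyclicity under the McDiarmid--Yolov condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{bipartite independence number} $\tilde\alpha(G)$ is the least value of $a+b-1$ over positive integers $a,b$ for which every two disjoint vertex sets of sizes $a$ and $b$ in $G$ are joined by an edge. Dragani\'c, Munh\'a Correia and Sudakov proved that an $n$-vertex graph with $\delta(G)\ge\tilde\alpha(G)$ is either pancyclic or equal to $K_{\frac n2,\frac n2}$, which strengthens theorems of Bondy and of McDiarmid and Yolov. We give a short, self-contained proof of this result. It grows a cycle from a triangle by two operations, a single P\'osa rotation and a Chv\'atal--Erd\H{o}s insertion.
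\end{abstract}

\section{Introduction}

Much of what is known about Hamilton cycles takes the form of sufficient conditions for their existence. The model for such results is the theorem of Dirac \cite{Dirac}, by which minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\ge3$ vertices. Another is the theorem of Chv\'atal and Erd\H{o}s \cite{CE}, in which the hypothesis is that the connectivity is at least the independence number.

These conditions tend to give much more than one long cycle. A graph on $n$ vertices is \emph{pancyclic} if it has a cycle of length $\ell$ for every $3\le\ell\le n$. Bondy \cite{Bondy71} proved that $K_{\frac n2,\frac n2}$ is the only graph which satisfies Dirac's condition and is not pancyclic. His meta-conjecture \cite{Bondy73} predicts similar behaviour for all non-trivial Hamiltonicity conditions. See \cite{BS} for other degree conditions, and \cite{KS,DMSce,Letzter} for conditions of Chv\'atal--Erd\H{o}s type.

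This note concerns a condition introduced by McDiarmid and Yolov \cite{MY}. Consider the pairs of positive integers $a,b$ such that every two disjoint sets of vertices of $G$, of sizes $a$ and $b$, are joined by an edge. The \emph{bipartite independence number} (or \emph{bipartite-hole-number}) $\tilde\alpha(G)$ is the minimum of $a+b-1$ over these pairs.

\begin{thm}[\cite{MY}]\label{thm:MY}
Every graph $G$ with at least three vertices and $\delta(G)\ge\tilde\alpha(G)$ has a Hamilton cycle.
\end{thm}

\noindent The pair $a=1$, $b=n-\delta(G)$ shows that $\tilde\alpha(G)\le n-\delta(G)$, so Dirac's theorem is a special case. Degree-sum versions of Theorem~\ref{thm:MY} appear in \cite{LL,EHW,CT}. After a partial result of Chen \cite{Chen}, Dragani\'c, Munh\'a Correia and Sudakov confirmed Bondy's prediction for this condition.

\begin{thm}[\cite{DMS}]\label{thm:main}
Every $n$-vertex graph $G$ with $\delta(G)\ge\tilde\alpha(G)$ is either pancyclic or isomorphic to $K_{\frac n2,\frac n2}$.
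\end{thm}

Our purpose is to give a short proof of Theorem~\ref{thm:main}. As in \cite{DMS}, we work with cycles in which three consecutive vertices form a triangle. The triangle lets us skip a vertex, so it is enough to lengthen such cycles by one or two vertices at a time. The difficulty lies in keeping a triangle. In \cite{DMS} this is done by passing to a path with attached triangles, choosing it extremal with respect to two parameters, and rotating it at both ends. This leads to six cases, some of which split further. The range $a,b\le2$ is treated there by a separate argument, which uses Theorem~\ref{thm:MY} and a check of the graphs with at most seven vertices.

We instead take one vertex $x$ next to the cycle and count its neighbours outside the cycle. If there are many, a single rotation suffices, wherever the triangle lies: at most one of the available rotations leaves us without a triangle, and we can afford to discard it. If there are few, we insert $x$ directly, and this keeps a triangle unless $x$ is adjacent to both of its outer vertices. Finally, when neither step applies, the vertices outside the cycle turn out to be independent. They can then be added one by one, and the triangle is no longer needed.

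The two operations are classical, and go back to P\'osa \cite{Posa} and to Chv\'atal and Erd\H{o}s \cite{CE}. Rotations were combined with $\tilde\alpha$ in \cite{MY}, and Claim~\ref{cl:many} adapts a step carried out in \cite{DMS} for a triangle at the start of a path. The count which finds an edge in Claim~\ref{cl:few} was used, without triangles, by Ellingham, Huang and Wei \cite{EHW} in their work on cycles through the vertices of large degree. Claim~\ref{cl:triangle} and its proof come from \cite{DMS}, with a shortened ending. Our contribution is the way in which the two operations are combined and made to keep a triangle, together with the final stage which does without one.

\section{The proof}

We begin by naming the paths and cycles that we work with.

\begin{defn}
A path or a cycle in $G$ is \emph{good} if some three consecutive vertices on it form a triangle in $G$. In particular, a triangle is a good cycle.
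\end{defn}

\noindent Fix an $n$-vertex graph $G$ with $\delta(G)\ge k:=\tilde\alpha(G)$. Choose positive integers $a\le b$ with $a+b=k+1$ such that any two disjoint sets, of sizes at least $a$ and at least $b$, are joined by an edge. If $b=1$ then $G$ is complete and there is nothing to prove, so we assume that $b\ge2$, or equivalently $k-1\ge a$. Every component of $G$ has more than $k\ge b$ vertices, so two components would be joined by an edge. Hence $G$ is connected.

\begin{obs}\label{obs}
If $Y\subseteq X\subseteq V(G)$, $|X|\ge k+1$ and $|Y|\le b$, then some edge of $G[X]$ has an end outside $Y$. In particular, independent sets have at most $k$ vertices.
\end{obs}

\begin{proof}
Extend $Y$ to a set $B\subseteq X$ of size $b$. As $|X\setminus B|\ge a$, an edge joins $X\setminus B$ to $B$.
\end{proof}

\begin{claim}\label{cl:triangle}
If $G$ has no triangle, then $G=K_{k,k}$.
\end{claim}

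\begin{proof}
Fix a vertex $v$. The set $N(v)$ is independent, so it has exactly $k$ vertices. For any $u\notin N(v)$, all edges spanned by $X=\{u\}\cup N(v)$ lie inside $Y=\{u\}\cup(N(u)\cap N(v))$. Observation~\ref{obs} gives $|Y|>b$, so $u$ has at least $b>k/2$ neighbours in $N(v)$. Thus any two vertices outside $N(v)$ have a common neighbour, and are therefore non-adjacent. So $V(G)$ splits into two independent sets, each of size at most $k$, and $\delta(G)\ge k$ forces $G=K_{k,k}$.
\end{proof}

\noindent The rest of the work is contained in the following lemma.

\begin{lem}\label{lem:extension}
Suppose that $G$ has a good cycle of length $m$. Then $G$ has a good cycle of length $m+1$ or $m+2$, or it has cycles of all lengths from $m$ to $n$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Claim~\ref{cl:triangle} we may assume that $G$ has a triangle. Starting from it, pass to a good cycle which is longer by one or two for as long as this is possible, and let $m$ be the last length reached. A good cycle of length $\ell\ge4$ yields a cycle of length $\ell-1$ by skipping the middle vertex of its triangle, so all lengths from $3$ to $m$ occur. Lemma~\ref{lem:extension} supplies the lengths from $m$ to $n$.
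\end{proof}

\noindent We prove the lemma using the two operations shown in Figure~\ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.3pt},
  hl/.style={red,opacity=0.35,line width=4pt}]
\draw[hl] (0,0)--(3.5,0) to[bend right=60] (6,0)--(4.3,0)--(1.8,1.3)--cycle;
\draw[thick] (0,0)--(6,0);
\draw[thick] (1,0) to[bend right=70] (2.2,0);
\draw[thick] (3.5,0) to[bend right=60] (6,0);
\draw[thick] (0,0)--(1.8,1.3);
\draw[thick,dotted] (1.8,1.3)--(4.3,0);
\node[v,label=below:$x$] at (0,0) {};
\node[v] at (1,0) {};
\node[v] at (1.6,0) {};
\node[v] at (2.2,0) {};
\node[v,label=below left:$p_j$] at (3.5,0) {};
\node[v,label=above right:$p_{j+1}$] at (4.3,0) {};
\node[v,label=above:$p_m$] at (6,0) {};
\node[v,label=above:$y$] at (1.8,1.3) {};
\begin{scope}[shift={(10,0.3)}]
\draw[hl] (-0.6,0)--(115:1.2) arc (115:255:1.2)--(75:1.2) arc (75:-65:1.2)--cycle;
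\draw[thick] (0,0) circle (1.2);
\draw[thick] (115:1.2)--(-0.6,0)--(-65:1.2);
\draw[thick,dotted] (75:1.2)--(255:1.2);
\node[v,label=left:$x$] at (-0.6,0) {};
\node[v,label=above:$u$] at (115:1.2) {};
\node[v,label=above:$u^+$] at (75:1.2) {};
\node[v,label=below:$w$] at (-65:1.2) {};
\node[v,label=below:$w^+$] at (255:1.2) {};
\end{scope}
\end{tikzpicture}
\caption{A rotation (left) and an insertion (right). The choice of $a$ and $b$ provides the dotted edge, and the new cycle is shaded.}
\label{fig}
\end{figure}

\subsection{Many outside neighbours: rotation}

\begin{claim}\label{cl:many}
Let $P$ be a good path on $m$ vertices, and suppose that an end $x$ of $P$ has at least $b$ neighbours outside $P$. Then $G$ has a good cycle of length $m+1$ or $m+2$.
\end{claim}

\begin{proof}
Write $P=p_1\ldots p_m$, where $p_1=x$ and $p_tp_{t+1}p_{t+2}$ is a triangle. Each neighbour $z$ of $p_m$ gives a path starting at $x$, namely
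\[
P_z=\begin{cases}
p_1\ldots p_m\,z & \text{if } z\notin V(P),\\
p_1\ldots p_j\,p_mp_{m-1}\ldots p_{j+1} & \text{if } z=p_j.
\end{cases}
\]
These paths have distinct last vertices, and at most one of them is not good. Indeed, $p_t,p_{t+1},p_{t+2}$ remain consecutive on $P_z$ unless $z\in\{p_t,p_{t+1}\}$. If both $p_t$ and $p_{t+1}$ are neighbours of $p_m$, then $P_{p_{t+1}}$ is good because of the triangle $p_tp_{t+1}p_m$.

Hence the set $A$ of last vertices of the good paths $P_z$ has size at least $k-1\ge a$. Let $B=N(x)\setminus V(P)$, so that $|B|\ge b$. If there is a vertex $z\in A\cap B$, then the edge $zx$ closes $P_z$ into a good cycle of length $m+1$. Otherwise $A$ and $B$ are disjoint, so the last vertex of some good $P_z$ is adjacent to some $y\in B$. Since $V(P_z)\subseteq V(P)\cup A$, the vertex $y$ is not on $P_z$, and it closes $P_z$ into a good cycle of length $m+1$ or $m+2$.
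\end{proof}

\subsection{Few outside neighbours: insertion}

\begin{claim}\label{cl:few}
Let $C=v_1\ldots v_m$ be a cycle, and let $x\notin V(C)$ have fewer than $b$ neighbours outside $C$. Then there is a cycle $C'$ whose vertex set consists of $V(C)$, $x$ and at most one further vertex, which is a neighbour of $x$. If $v_1v_3$ is an edge and $xv_1$ is not, then $C'$ can be chosen to be good.
\end{claim}

\begin{proof}
Write $v_i^+=v_{i+1}$, with indices modulo $m$, and put
\[
Y=\{x\}\cup\big(N(x)\setminus V(C)\big),\qquad X=Y\cup\{u^+:u\in N(x)\cap V(C)\}.
\]
Then $|Y|\le b$ and $|X|=|N(x)|+1\ge k+1$. By Observation~\ref{obs}, some edge of $G[X]$ has an end $u^+$ with $u\in N(x)\cap V(C)$. If its other end is $y\in Y$, replace the edge $uu^+$ of $C$ by the path $uxyu^+$, or by $uxu^+$ if $y=x$. If its other end is $w^+$ with $w\in N(x)\cap V(C)$, replace the edges $uu^+$ and $ww^+$ by the path $uxw$ and the edge $u^+w^+$. Either way we obtain a cycle $C'$ as in the first assertion, and it contains every edge $vv^+$ with $v\notin N(x)$.

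Now suppose that $v_1v_3$ is an edge and $xv_1$ is not. If $x$ is not adjacent to $v_2$, then $C'$ contains the path $v_1v_2v_3$ and is good. If $x$ is adjacent to both $v_2$ and $v_3$, then inserting $x$ between them gives a good cycle. In the remaining case $x$ is adjacent to neither $v_1$ nor $v_3$. Add the edge $v_2v_4$ to $G$ if it is missing; Observation~\ref{obs} remains true. Applied to the cycle $v_1v_3v_2v_4\ldots v_m$, the first paragraph gives a cycle containing the path $v_1v_3v_2$. If this cycle uses the added edge, replace its subpath $v_1v_3v_2v_4$ by $v_1v_2v_3v_4$. The result is the required good cycle in $G$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Lemma~\ref{lem:extension}]
Suppose that $G$ has no good cycle of length $m+1$ or $m+2$. We first show the following.
\begin{itemize}
\item[$(*)$] If $C=v_1\ldots v_m$ is any cycle with $v_1v_3\in E(G)$, and $x\notin V(C)$ has a neighbour on $C$, then $x$ is adjacent to both $v_1$ and $v_3$.
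\end{itemize}
If $x$ has fewer than $b$ neighbours outside $C$, this follows from Claim~\ref{cl:few}, applied to both orientations of $C$. So suppose that $x$ has at least $b$ neighbours outside $C$, and let $v_i$ be a neighbour of $x$ on $C$. We derive a contradiction.

Let $m\ge4$. We may assume that $2\le i\le m-1$, because reversing $C$ exchanges $v_1$ with $v_3$ and $v_m$ with $v_4$, while for $m=4$ the vertices $v_2$ and $v_4$ play the same role. If $i=2$, let $P=xv_2v_1v_3\ldots v_{m-1}$. If $i\ge3$, let $P$ start with $xv_i$ and run backwards around $C$, omitting only $v_{i+1}$. In both cases $P$ is a good path on $m$ vertices of $V(C)\cup\{x\}$ which starts at $x$, and Claim~\ref{cl:many} gives a contradiction.

Let $m=3$, and assume by symmetry that $i=1$. If $a\ge3$, then $v_1$ has at least $k-2\ge b$ neighbours outside $C$, and Claim~\ref{cl:many} applies to the path $v_1v_2v_3$. If $a\le2$, then an edge joins $\{v_2,v_3\}$ to $N(x)\setminus V(C)$, say $v_3y$, and $xv_1v_2v_3y$ is a good cycle of length $5$. Both outcomes are contradictions, so $(*)$ holds.

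Now take a good cycle $C=v_1\ldots v_m$, labelled so that $v_1v_3$ is an edge. We claim that $V(G)\setminus V(C)$ is independent. If not, then since $G$ is connected, $G-V(C)$ has an edge $xy$ such that $x$ has a neighbour on $C$. By $(*)$, $v_1xv_3\ldots v_m$ is a cycle. Applying $(*)$ to this cycle and the vertex $y$, we find that $y$ is adjacent to $v_1$. But then $v_1yxv_3\ldots v_m$ is a good cycle of length $m+1$, a contradiction.

The first assertion of Claim~\ref{cl:few} now lets us add the vertices outside $C$ to the cycle in turn. None of them has a neighbour outside the current cycle, so each step increases the length by exactly one. This gives cycles of all lengths from $m$ to $n$.
\end{proof}

\section{Concluding remarks}

The argument uses neither Theorem~\ref{thm:MY} nor Bondy's extension of Dirac's theorem, so it reproves both. Apart from the short treatment of connectivity and of the initial triangle, each operation needs the degree bound at just one vertex: the rotated end $p_m$ in Claim~\ref{cl:many}, and the inserted vertex $x$ in Claim~\ref{cl:few}. It may therefore be useful under weaker degree assumptions. For example, Ellingham, Huang and Wei \cite{EHW} considered $2$-connected graphs in which every two non-adjacent vertices have degree sum at least $2\tilde\alpha(G)-1$. They showed that these graphs are Hamiltonian, and that all of them except $K_{\frac n2,\frac n2}$ contain a triangle. We do not know whether the present method can be adapted to prove pancyclicity in that setting.

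\begin{thebibliography}{99}

\bibitem{BS} D.~Bauer and E.~Schmeichel, Hamiltonian degree conditions which imply a graph is pancyclic, \emph{J. Combin. Theory Ser. B} 48 (1990), 111--116.

\bibitem{Bondy71} J.~A.~Bondy, Pancyclic graphs I, \emph{J. Combin. Theory Ser. B} 11 (1971), 80--84.

\bibitem{Bondy73} J.~A.~Bondy, Pancyclic graphs: recent results, in \emph{Infinite and Finite Sets} (Keszthely, 1973), Colloq. Math. Soc. J\'anos Bolyai, 181--187.

\bibitem{Chen} M.~Chen, Hamilton-connected, vertex-pancyclic and bipartite holes, \emph{Discrete Math.} 345 (2022), 113158.

\bibitem{CT} K.~Cheng and Y.~Tang, Extending two results on hamiltonian graphs involving the bipartite-hole-number, arXiv:2511.16099.

\bibitem{CE} V.~Chv\'atal and P.~Erd\H{o}s, A note on Hamiltonian circuits, \emph{Discrete Math.} 2 (1972), 111--113.

\bibitem{Dirac} G.~A.~Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc. (3)} 2 (1952), 69--81.

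\bibitem{DMS} N.~Dragani\'c, D.~Munh\'a Correia and B.~Sudakov, A generalization of Bondy's pancyclicity theorem, \emph{Combin. Probab. Comput.} 33 (2024), 554--563. Our description of the proof follows arXiv:2302.12752.

\bibitem{DMSce} N.~Dragani\'c, D.~Munh\'a Correia and B.~Sudakov, Chv\'atal--Erd\H{o}s condition for pancyclicity, arXiv:2301.10190.

\bibitem{EHW} M.~N.~Ellingham, Y.~Huang and B.~Wei, Bipartite holes, degree sums and Hamilton cycles, arXiv:2511.00616.

\bibitem{KS} P.~Keevash and B.~Sudakov, Pancyclicity of Hamiltonian and highly connected graphs, \emph{J. Combin. Theory Ser. B} 100 (2010), 456--467.

\bibitem{Letzter} S.~Letzter, Pancyclicity of highly connected graphs, arXiv:2306.12579.

\bibitem{LL} C.~Li and F.~Liu, An Ore-type condition for hamiltonicity in graphs, arXiv:2504.04493.

\bibitem{MY} C.~McDiarmid and N.~Yolov, Hamilton cycles, minimum degree, and bipartite holes, \emph{J. Graph Theory} 86 (2017), 277--285.

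\bibitem{Posa} L.~P\'osa, Hamiltonian circuits in random graphs, \emph{Discrete Math.} 14 (1976), 359--364.

\end{thebibliography}

\end{document}
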